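# Beating the Factor f for Vertex Cover with Hard Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Kao gave f-approximations for vertex cover with hard capacities on hypergraphs of rank f. We improve this ratio for every fixed f ≥ 2. Any (f − δ)-approximation for ordinary vertex cover yields an (f − Ω(δ))-approximation with hard capacities. In particular, multigraphs admit ratio 2 − Ω(1/√log n). If the capacities or the degrees are at most d, we achieve f − (1 − o(1)) f ln ln d / ln d. Under the Unique Games Conjecture, this second-order term is optimal, including its coefficient.

## 1. Introduction

An instance of *vertex cover with hard capacities* (VCHC) is an n-vertex hypergraph $G=(V,E)$ with nonnegative integers $k_v,m_v$ for $v\in V$. Edges have size at most $f$, may be repeated, and are listed explicitly. A solution takes $x_v\in\{0,\dots,m_v\}$ copies of each vertex and assigns every edge to one of its endpoints, with at most $k_vx_v$ edges assigned to $v$. The goal is to minimize $\sum_v x_v$. We assume feasibility and regard $f\ge2$ as fixed.

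**Previous results.** For simple graphs, Chuzhoy and Naor [6] obtained ratio 3 and Gandhi et al. [8] obtained ratio 2. For multigraphs and hypergraphs, work of Saha and Khuller [22] and of Cheung, Goemans and Wong [5] led to the $f$-approximations of Wong [24] and Kao [12].

To our knowledge, $f$ has remained the best general polynomial-time ratio, even for simple graphs. Later work treats partial covering [7, 13] and parameterized algorithms [19]. Wolsey's greedy bound [23], the harmonic number of $\max_v k_v$, is better only for small capacities.

Under the Unique Games Conjecture (UGC), no constant ratio below $f$ is possible [18]. A recent preprint announces a proof of the UGC [21], and [16] proves NP-hardness directly for $f\ge4$. A general improvement must therefore be in the lower-order term. Such improvements are known without capacities. For graphs, Karakostas [14] obtained $2-\Omega(1/\sqrt{\log n})$. For graphs of maximum degree $d$, Halperin [10] obtained $2-(2-o(1))\ln\ln d/\ln d$, which is optimal under the UGC [2].

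**New results.**

**Theorem 1.** There is $c_f>0$ with the following property. Let $\delta\in(0,1]$ be rational. Given an $(f-\delta)$-approximation algorithm for ordinary unweighted vertex cover on induced subhypergraphs of $G$, one can approximate VCHC on $G$ within $f-c_f\delta$. The reduction is deterministic and runs in polynomial time.

With [14], this gives ratio **$2-\Omega(1/\sqrt{\log n})$ on all multigraphs**. It also gives a constant ratio below 2 on bipartite and on planar multigraphs. We have not optimized $c_f$, and $c_2$ is very small.

**Theorem 2.** For every $\gamma>0$ and all sufficiently large $d$, not necessarily constant, VCHC has a randomized polynomial-time approximation with ratio
$$f-(1-\gamma)\,f\,\frac{\ln\ln d}{\ln d}$$
whenever all capacities are at most $d$, or every vertex lies in at most $d$ distinct edges.

Taking $d=n^{f-1}$ gives ratio $f-\Omega(\log\log n/\log n)$ on every instance.

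**Theorem 3.** Assume the UGC. For every $\gamma>0$ and every sufficiently large constant $d$, achieving ratio $f-(1+\gamma)f\ln\ln d/\ln d$ is NP-hard under randomized reductions. This holds even for ordinary vertex cover with rank at most $f$ and maximum degree at most $d$, where we may take $k_v=d$ and $m_v=1$.

The case $f=2$ of Theorem 3 is due to Austrin, Khot and Safra [2]. For $f\ge3$, the uncapacitated bound usually quoted from [10] has coefficient $f(f-1)$ in place of $f$. That coefficient is incompatible with Theorem 3, given the UGC and NP ⊄ BPP. We do not use that bound.

**Approach.** We round a strengthened linear program with ratio below $f$ unless almost all of its mass lies on vertices of value close to $1/f$. In that case, a large independent set among these vertices gives a saving despite the capacities.

## 2. Tools

Pad the edges to size exactly $f$ using dummy vertices with $m_v=0$. Write $x(A)=\sum_{v\in A}x_v$, and similarly for other vectors. A vertex set is *independent* if it contains no edge.

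### 2.1 The relaxation

Let $P$ consist of the points $(x,o,y)$ with
$$\sum_{v\in e}y_{ev}=1,\qquad 0\le y_{ev}\le o_v\le\min(1,x_v),\qquad \sum_{e\ni v}y_{ev}\le k_vx_v,\qquad 0\le x_v\le m_v.$$
An integral solution gives a point of $P$ with $o_v=\min(1,x_v)$. Put $z_{ev}=y_{ev}/x_v$, with $0/0=0$. On $P$,
$$z_{ev}\le1,\qquad \sum_{e\ni v}z_{ev}\le k_v,\qquad 0\le o_v-y_{ev}\le o(e)-1\le x(e)-1.\tag{1}$$
For a set $F$ of edges at $u$, write $y(F,u)=\sum_{e\in F}y_{eu}$.

A *cut* is a linear inequality that holds for all integral solutions and is violated by the current point. Our main family of cuts is in the spirit of knapsack-cover inequalities [3].

**Lemma 4.** Let $C,F$ be disjoint sets of edges at $u$ with $r=|C|+|F|-k_u>0$. For $w\ne u$, let $C_w=\{e\in C:w\in e\}$. Every integral solution satisfies
$$\sum_{w:\,C_w\neq\emptyset}\min\Big\{r\min_{e\in C_w}(o(e)-1),\ \sum_{e\in C_w}(o_u-y_{eu})\Big\}+\sum_{e\in F}(o_u-y_{eu})\ \ge\ r(2o_u-x_u).\tag{★}$$

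*Proof.* All terms on the left are nonnegative. The right side is nonpositive unless $x_u=1$, in which case it equals $r$. Then at least $r$ edges of $C\cup F$ are assigned away from $u$. Each such edge of $F$ contributes 1. If $w$ receives $j\ge1$ edges of $C$, then $o(e)\ge2$ on $C_w$, so its term is at least $\min(r,j)$. ∎

If (★) fails, selecting the minimizing linear form in each term gives a cut. Our procedures check each instance of (★) that they use and return a cut if it fails. In the analysis we therefore assume that these instances hold.

### 2.2 Plans and prices

A *plan* has variables $\xi$ in a unit cube, each either *paid* or *free*. It specifies:

- for each vertex, a quantity $X_v$ that is an integer constant, or an integer plus a paid variable $\xi_v$ of its own;
- affine *shares* $Y_{ev}(\xi)$ that are nonnegative on the cube and sum to 1 on each edge;
- a *starting point* at which $Y=y$.

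The *load* of $v$ is $\Lambda_v=\sum_eY_{ev}$. All our plans have $\lceil X_v\rceil\le\lceil x_v\rceil\le m_v$. If $\Lambda_v\le k_v\lceil X_v\rceil$ for all $v$, then $\lceil X\rceil$ is feasible, by integrality of flows.

We enforce capacities through affine inequalities called *rows*. A *price* for a row is an affine function $\theta$, nonnegative on the cube, of one of two types:

- **(a)** $\theta\ge1$ wherever the row is tight.
- **(b)** $\theta$ is a free variable that is the price of no other row, and the row holds whenever $\theta=0$.

The next lemma abstracts the extreme-point counting of [5, 12, 24].

**Lemma 5.** If $\xi'$ satisfies all rows, one can find in polynomial time a point $\xi$ satisfying all rows with
$$\sum_v\lceil X_v(\xi)\rceil\le\sum_vX_v(\xi')+\sum_i\theta_i(\xi').$$

*Proof.* Let $\xi$ be an extreme point minimizing $\sum X_v+\sum\theta_i$ over the cube, subject to the rows. Call a row active if it is tight and has a nonzero coefficient on a fractional coordinate. There are at least as many active rows as fractional coordinates.

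An active row of type (b) has $\theta>0$. Otherwise, perturbing a fractional coordinate would violate the row while keeping $\theta=0$. So each active row has either price at least 1 or its own fractional free coordinate. Hence at most $\sum_i\theta_i(\xi)$ paid coordinates are fractional. ∎

The *charge* of a vertex is $X_v(\xi')$ plus the price of its row, if it has one. We use two standard kinds of vertex.

- An **optional** vertex $w$ with *scale* $\tau\in[x_w,1]$ has $X_w=\xi_w$ and $Y_{ew}=\tau z_{ew}\xi_w$, and starts at $\xi_w=x_w/\tau$. By (1), it needs no row. If $x_w=0$, we fix $\xi_w=0$.
- A **full-price** vertex $u$ has $X_u=1$ if $x_u\le1$. Otherwise $X_u=\lceil x_u\rceil-1+\xi_u$, starting at $x_u$. Its row is $\Lambda_u\le k_uX_u$, with price 1. Its charge is $\max(1,x_u)+1$.

### 2.3 Sampling

To *sample*, we choose a set $S$ of optional vertices independently with specified probabilities, and fix $\xi_w=1$ on $S$. The point $\xi'$ keeps the starting values of the other variables. We may discard a row if its vertex now respects its capacity on the whole remaining cube.

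**Lemma 6 (Cantelli).** Let $T=\sum_{w\in S}a_w$ with $0\le a_w\le r$, let $\mu=\mathbb ET$, and let $0<\lambda\le1$. There is an explicit nonnegative quadratic polynomial $\varphi$ in $T$ such that $\varphi\ge1$ whenever $T\le(1-\lambda)\mu$, and $\mathbb E\varphi\le r/(r+\lambda^2\mu)$.

*Proof.* Take $\varphi=(\mu+r/\lambda-T)^2/(\lambda\mu+r/\lambda)^2$ and use $\operatorname{Var}T\le r\mu$. ∎

Each random choice in Sections 4 and 6 is analyzed through an explicit polynomial of degree at most three in independent indicators. The method of conditional expectations therefore attains the stated bounds deterministically.

## 3. The algorithms

Fix a point of $P$ and a parameter $0<\eta\le1/(20f)$. Put $t_v=|fx_v-1|$ and
$$L=\{v:fx_v<1-\eta\},\qquad M=\{v:t_v\le\eta\},\qquad H=\{v:fx_v>1+\eta\}.$$
Define $\operatorname{dev}(v)=fx_vt_v$ on $L$ and $\operatorname{dev}(v)=t_v$ on $H$. Let
$$D=\sum_{v\notin M}\operatorname{dev}(v),\qquad \Phi=|M|+fx(V\setminus M).$$
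Outside $M$ we have $\operatorname{dev}(v)\ge\eta fx_v/2$.

Sections 4–6 prove the following two propositions. Both procedures are deterministic and run in polynomial time.

**Proposition 7.** For a constant $c\in(0,1]$ depending only on $f$, one can find a cut or a solution of size at most $\Phi-cD$.

**Proposition 8.** Given an independent set $I\subseteq M$, one can find a cut or a solution of size at most $\Phi+100f^2(D+\eta|M|)-|I|/(8f)$.

Set $K=20000f^3/c^2$. For $0<\varepsilon\le1/K$, take $\eta=4\varepsilon/c$. Call a solution *good* if its size is at most $\Theta=fx(V)/(1+\varepsilon)$.

**Lemma 9.** If Proposition 7 gives neither a cut nor a good solution, then
$$fx(M)<(1+\varepsilon)|M|.\tag{2}$$
In that case, Proposition 8 gives a cut or a good solution from any independent $I\subseteq M$ with $|I|\ge K\varepsilon|M|$.

*Proof.* Let $s=|M|-fx(M)/(1+\varepsilon)$, so that $s\le2\eta|M|$. We have
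$$cD<\Phi-\Theta\le s+2\varepsilon D/\eta=s+cD/2.$$
Thus $s>cD/2\ge0$, which proves (2). It also follows that $D\le4\eta|M|/c$ and $\Phi-\Theta\le4\eta|M|$. Therefore
$$\Phi-\Theta+100f^2(D+\eta|M|)\le 2400f^2\varepsilon|M|/c^2\le|I|/(8f).\qquad∎$$

**Round-or-cut.** As in [1, 3], it suffices to find a cut or a good solution at every point of $P$. For each $B=1,\dots,|E|$, run the ellipsoid method [9, Chapter 6] on the convex hull of integral solutions of size at most $B$. At each query, check membership in $P$ and $x(V)\le B$, and then run the procedure.

Cuts are correct answers of a separation oracle. For $B=\mathrm{OPT}$ the hull is nonempty, and no cut exists at its points. So within polynomially many steps we obtain a solution of size at most $f\,\mathrm{OPT}/(1+\varepsilon)$. We return the best solution found.

**Proof of Theorem 1.** Take $\varepsilon=\delta/(f(K+1))$. In the situation of Lemma 9, run the given algorithm on $G[M]$, and let $I\subseteq M$ be the complement of its cover. If $|I|\ge K\varepsilon|M|$, Lemma 9 applies. Otherwise every vertex cover of $G[M]$ has size at least
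$$\frac{(1-K\varepsilon)|M|}{f-\delta}\ge\frac{(1+\varepsilon)|M|}{f}.$$
By (2), the inequality $fx(M)\ge(1+\varepsilon)|M|$ is then a cut. The resulting ratio is $f/(1+\varepsilon)\le f-\delta/(2K+2)$. ∎

**Proof of Theorem 2.** We use Gaussian threshold rounding, as in [10, 15]. Assume $\gamma<1/4$. Take $\varepsilon=(1-3\gamma)\ln\ln d/\ln d$, up to negligible rational rounding, and put $\varepsilon'=(1+\gamma)\varepsilon$.

Extend each integral solution by coordinates $q_{uv}=o_uo_v$, and run the ellipsoid method in this larger space. At each query, first check the valid constraints
$$q_{vv}=o_v,\qquad \begin{pmatrix}1&o^{\top}\\ o&q\end{pmatrix}\succeq0,\qquad \sum_{u,v\in e}q_{uv}\le(f+1)o(e)-f.$$
The last expresses $(o(e)-1)(f-o(e))\ge0$. A violation of any of them yields a cut in polynomial time. It remains to find $I$ when they all hold and (2) holds.

Let $M'=\{v\in M:fx_v\le1+\varepsilon'\}$. Since $fx_v\ge1-K\varepsilon$ on $M$, averaging in (2) gives $|M'|\ge\gamma|M|/(K+2)$.

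If $v\in e\subseteq M'$, then
$$\frac{1-(f-1)\varepsilon'}f\le y_{ev}\le o_v\le x_v\le\frac{1+\varepsilon'}f.$$
In particular $z_{ev}\ge1/2$, so $v$ lies in at most $2k_v$ such edges. Under either hypothesis of the theorem, $G[M']$ has at most $d|M'|$ distinct edges.

Let $\Gamma$ be a centered Gaussian vector with covariance $q-oo^\top$. For $v\in e\subseteq M'$,
$$\operatorname{Var}\Gamma_v=o_v(1-o_v)\ge\sigma^2:=(1-f\varepsilon')\frac{f-1}{f^2},\qquad \operatorname{Var}\Gamma(e)\le(o(e)-1)(f-o(e))\le(f-1)\varepsilon'.$$
Define $T>0$ by $T^2/2=(1-\gamma)\ln\ln d$. Select every isolated vertex of $G[M']$, and every other $v\in M'$ with $\Gamma_v\ge\sigma T$.

For large $d$, each vertex is selected with probability at least $(\ln d)^{-1+\gamma/2}$. An entirely selected edge has $\Gamma(e)\ge f\sigma T$, which has probability at most
$$\exp\big(-(1-f\varepsilon')T^2/(2\varepsilon')\big)\le d^{-1-\gamma}.$$
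Delete one vertex from each entirely selected edge. The resulting independent set satisfies
$$\mathbb E|I|\ge\big((\ln d)^{-1+\gamma/2}-d^{-\gamma}\big)|M'|\ge2K\varepsilon|M|$$
for large $d$. Hence $|I|\ge K\varepsilon|M|$ with probability at least $K\varepsilon$, and we repeat until this happens. The ratio is $f/(1+\varepsilon)\le f-(1-4\gamma)f\ln\ln d/\ln d$. Rescaling $\gamma$ completes the proof. ∎

## 4. Proof of Proposition 8

Put $\kappa=1/(20f)$ and $\tau=(1+\frac1{2f})/f$. The plan has three classes of vertices.

- Vertices of $Q=\{v:fx_v>1+\kappa\}$ are full-price.
- Vertices of $W=I\cup\{v:fx_v<1/2\}$ are optional with scale $\tau$.
- Vertices of the remaining set $N$ have $X_v=1$.

We sample each vertex of $I$ with probability $1/2$.

**Inner edges.** Call an edge *inner* if it misses $Q$, and *outer* otherwise. Every endpoint $v$ of an inner edge $e$ satisfies
$$y_{ev}\ge\frac{1-(f-1)\kappa}{f}\ge\frac{19}{20}\cdot\frac{1+\kappa}f,\qquad\text{and so}\qquad z_{ev}\ge\frac{19}{20}.$$
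Thus $e\subseteq N\cup I$, and $e$ meets $N$ because $I$ is independent. Its endpoints in $N$ divide what the optional endpoints leave, in proportion to $y$. If there are at least two of them, each share is at most $20/39<2/3$.

For $u\in N$, let $C$ be the set of inner edges with $e\cap N=\{u\}$, and let $F$ be the set of other inner edges at $u$. Let $h$ be the sum of $y_{eu}$ over outer edges. Since $x_u\le2/3$, (1) gives
$$k_u\ge\tfrac{19}{20}(|C|+|F|)+\tfrac32h.$$
Call $u$ *safe* if $|C|+\frac23|F|+h\le k_u$. If $u$ is unsafe, the displayed inequality implies $h<|C|/10$.

Let $A_u(\xi)$ be the total share of optional vertices on the edges of $C$. Its starting value $A_u^0$ is at least $|C|/3$, which exceeds $2h$ when $u$ is unsafe.

**Outer edges.** On an outer edge, a safe $u\in N$ takes share $y_{eu}$. An unsafe $u$ takes share $y_{eu}A_u(\xi)/A_u^0$, so it gives help in proportion to the help it receives.

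The variables of $I$ start at values at least $(1-\kappa)/(f\tau)$. Hence, on an outer edge, every endpoint outside $Q$ has share at most $\tau(1+\kappa)/(1-\kappa)\le1/(f-1)$. The endpoints in $Q$ divide the nonnegative remainder in proportion to $y$. Their total $y$-value is positive because $(f-1)(1+\kappa)<f$.

Safe vertices need no row. Give each unsafe $u$ the row $\Lambda_u\le k_u$, with price 1. All loads on $N\cup Q$ are nonincreasing in the optional variables, so every row holds after sampling.

**Discarding rows.** For unsafe $u$, put $r=|C|+|F|-k_u$. Then
$$\Lambda_u\le|C|+\tfrac23|F|-\tfrac12A_u=k_u+r-\tfrac13|F|-\tfrac12A_u.\tag{3}$$
If $r\le|F|/3$, discard the row.

Otherwise apply (★). Since $C\ne\emptyset$, we have $o_u\ge\frac{19}{20}x_u$ and $x_u\ge\frac{19}{20f}$. The right side of (★) is at least $0.9rx_u$. The sum over $F$ is at most $|F|x_u/20\le0.15rx_u$. Every $e\in C$ has $x(e)-1\le(t_u+f\eta)/f$. By (1), it follows that
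$$\sum_w\min(r,|C_w|)\ge\frac{r}{2(t_u+f\eta)}.$$

Let $T=\sum_{w\in S}\min(r,|C_w|)$. Its mean satisfies $\mu\ge r/(4(t_u+f\eta))$. If $T\ge3fr$, then $A_u\ge\frac{19}{20}\tau T\ge2r$ on the remaining cube, and (3) lets us discard the row.

To bound the event $T<3fr$, use Lemma 6 with $\lambda=1/2$ when $\mu\ge6fr$, and the constant 1 otherwise. In both cases the expected price of $u$ is at most
$$6fr/\mu\le24f(t_u+f\eta).$$

**Total charge.** Each $w\in I$ starts at a value at most $1-1/(4f)$, so its expected charge is at most $1-1/(8f)$. Each $w\in W\setminus I$ has charge at most $fx_w$. Each $u\in Q$ has charge at most $fx_u+1\le fx_u+20f\operatorname{dev}(u)$.

For $u\in N\setminus M$ we have $\eta<t_u\le2\operatorname{dev}(u)$ and $1\le fx_u+2\operatorname{dev}(u)$. The expected total charge is therefore at most
$$\Phi-\frac{|I|}{8f}+20fD+24f(f+1)(\eta|M|+2D).$$
Lemma 5 gives the proposition. ∎

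## 5. Proof of Proposition 7 for f ≥ 3

The following plan is valid for every $f\ge2$ and uses no sampling.

Put $\sigma=1/(f-1)$ and $U=M\cup H$. Make each $w\in L$ optional with scale $\tau_w=(1+\sigma t_w)/f\le1/(f-1)$. Vertices with $x_u\ge1$ are full-price. All other vertices of $U$ have $X_u=1$.

Every edge meets $U$, and its total $y$-value $y(e,U)$ on $U$ is at least $(1+\eta)/f$. Define
$$\ell_e=1-\sum_{w\in e\cap L}Y_{ew}\in[0,1],\qquad Y_{eu}=\frac{y_{eu}}{y(e,U)}\,\ell_e\quad(u\in e\cap U).$$
Then $\Lambda_u\le\bar\Lambda_u:=\sum_ey_{eu}/y(e,U)$. A vertex with $\bar\Lambda_u\le k_u$ needs no row, and this includes every $u\in M$.

Consider $u\in H$ with $x_u<1$ and $\bar\Lambda_u>k_u$. This forces $k_u>0$. Put $\beta=(1-\sigma t_u)/f\ge0$. We claim that $\ell_e\ge\beta$ for every $e\ni u$.

- If all other endpoints lie in $L$, then $x(e)\ge1$ gives $\sum_{w\in e\cap L}t_w\le t_u$, which proves the claim.
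- Otherwise $\ell_e\ge1-(f-2)/(f-1)\ge\beta$.

Thus $\Lambda_u\ge\beta k_u$ on the cube. The row $\Lambda_u\le k_u$ therefore has the price $(\Lambda_u-\beta k_u)/((1-\beta)k_u)$. Its starting value is at most $(x_u-\beta)/(1-\beta)$.

The charges are bounded as follows.

| Vertex | Upper bound on charge |
|---|---|
| $w\in L$ | $fx_w/(1+\sigma t_w)\le fx_w-\operatorname{dev}(w)/f$ |
| $u\in M$ | $1$ |
| $u\in H,\ x_u<1$ | $1+(1+\sigma)t_u/(f-1+\sigma t_u)$ |
| $x_u\ge1$ | $x_u+1$ |

For $f\ge3$, the last two bounds are at most $fx_u-t_u/4$. Lemma 5 proves Proposition 7 with $c=1/(f+1)$. ∎

## 6. Proof of Proposition 7 for f = 2

Define
$$a=\sum_{w\in L}\operatorname{dev}(w),\qquad b=\sum_{u\in H,\ x_u<1}t_u(1-t_u),\qquad g=\sum_{x_u\ge1}(x_u-1).$$
Since $2t/(1+t)\le t+t(1-t)$ on $[0,1]$, Section 5 gives a solution of size at most
$$\Phi-a/2-g+b.\tag{4}$$
We need two further roundings.

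**Lemma 10.** One can find a cut or a solution of size at most $\Phi-D/128+252(a+b+g)$.

**Lemma 11.** For each fixed rational $\gamma\in(0,1/2)$ there is $c'>0$ such that one can find a cut or a solution of size at most $\Phi-c'\sum_{u\in H,\ t_u\le1-\gamma}t_u$.

These imply the proposition. Take $\gamma=1/200000$, suppose no cut is found, and let $\Phi-s$ be the size of the best of the three solutions. Lemma 11 gives $s\ge0$ and $b\le s/c'+\gamma D$. By (4), $a+b+g\le2s+3b$. Lemma 10 now gives
$$D/128\le s+252(2+3/c')s+756\gamma D.$$
Since $756\gamma<1/256$, we obtain $s\ge cD$ for an absolute constant $c>0$.

In both proofs below, optional vertices have scale 1. For a fixed vertex $u$ and an optional neighbor $w$, write $Z_w=\sum_{e=uw}z_{ew}$, summed over parallel edges.

### 6.1 Proof of Lemma 10

Let $\omega=1/250$. Vertices of $W=\{w:x_w<\omega\}$ are optional and are sampled with probability $250x_w$. Vertices of $Q=\{u:x_u>3/4\}$ are full-price. All others have $X_v=1$. An edge meeting $W$ has its other endpoint in $Q$, and that endpoint takes the remainder.

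For $u\in Q$, let $C$ be its set of edges to $W$. Let $F$ be the set of its other edges with $y_{eu}\ge1/4$, and call its remaining edges *light*. Put $i_u=\sum_{e\in F}(1-y_{eu})$.

**Candidates.** Let $Q_0=\{u\in Q:x_u\le1+\omega\}$, so that $|Q_0|\ge|Q|-250g$. We find $J\subseteq Q_0$ with $|J|\ge|Q_0|/32$ such that, for each $u\in J$, edges to $J$ contribute at most $i_u/8$ to $i_u$.

To do so, choose each vertex of $Q_0$ with probability $1/16$. Let $\phi_u$ be the fraction of $i_u$ due to chosen neighbors, with $\phi_u=0$ if $i_u=0$. The sum of $1-8\phi_u$ over chosen vertices has mean at least $|Q_0|/32$. Fix an outcome attaining this bound, and keep the chosen vertices with $\phi_u\le1/8$.

**Shares.** Give each $u\in J$ a free variable $s_u$, starting at $1/2$.

- On a light edge at $u$, set $Y_{eu}=2s_uy_{eu}$. The other endpoint lies in $Q$ and takes the remainder.
- On an edge $e=uv\in F$ with $v\notin J$, set $Y_{ev}=(\frac43-\frac23s_u)y_{ev}$. The vertex $u$ takes the remainder.

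All other edges missing $W$ keep the shares $y$. No edge is modified twice. A vertex outside $W\cup Q$ has load at most $\frac43k_vx_v\le k_v$ and needs no row. Sampling only decreases loads on $Q$.

When $s_u=0$, the load of $u$ on edges missing $W$ is at most
$$|F|-i_u-\tfrac13\cdot\tfrac78i_u+\tfrac18i_u=|F|-\tfrac76i_u.$$
With $r=|C|+|F|-k_u$, we therefore have
$$\Lambda_u\le k_u+r-\tfrac76i_u-\sum_wZ_w\xi_w\qquad\text{when }s_u=0.$$
Call $u\in J$ *successful* if $r\le\frac76i_u$ or $\sum_{w\in S}Z_w\ge r$. For successful $u$, we replace the price 1 by the type (b) price $s_u$, saving $1/2$.

**Success probability.** Suppose $r>\frac76i_u$. We claim that $o_u\ge1-6\omega$. This is immediate if $C\neq\emptyset$. If $C=\emptyset$, then $|F|-i_u\le(1+\omega)k_u$ and $k_u<|F|-\frac76i_u$. These imply $i_u<6\omega|F|$, so some $e\in F$ has $y_{eu}>1-6\omega$.

For $e=uw\in C$, we have $o(e)-1\le x_w$ and $o_u-y_{eu}\le y_{ew}$. Hence (★) gives
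$$\sum_wx_w\min(r,Z_w)\ge(1-13\omega)r-i_u\ge r/14.$$
So $\sum_{w\in S}\min(r,Z_w)$ has mean at least $16r$. By Lemma 6 with $\lambda=1/2$, the failure probability is at most $1/4$. The expected saving is at least $|J|/4\ge(|Q|-250g)/128$.

**Total charge.** On $W$, the expected charge is at most $251x_w\le251\operatorname{dev}(w)$. On $L\setminus W$, the charge is $1=2x_w+t_w\le2x_w+125\operatorname{dev}(w)$. Before savings, a vertex $u\in Q$ with $x_u<1$ has charge $2\le2x_u+2t_u(1-t_u)$. Every other vertex is charged at most its contribution to $\Phi$.

The expected total is thus at most
$$\Phi+251a+2b-(|Q|-250g)/128.$$
Since $D\le a+2b+2g+|Q|$, the lemma follows. ∎

### 6.2 Proof of Lemma 11

Let $\zeta>0$ be sufficiently small in terms of $\gamma$. Each $w\in L$ is optional and is sampled with probability $p_w=x_w/(1-x_w)$. Thus
$$\xi'_w\ge x_w,\qquad \mathbb E\xi'_w=2x_w.$$
Vertices with $x_v\ge1$ are full-price, with charge at most $2x_v$. All remaining vertices have $X_v=1$.

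Call $u\in H$ *intermediate* if $t_u\le1-\gamma$, that is, $x_u\le1-\gamma/2$. For such $u$, let $C$ be its set of edges to $L$. Let $F$ be the set of its other edges with $y_{eu}\ge\gamma/2$. Call the remaining edges *light*, and let $h$ be the sum of $y_{eu}$ over them.

For $e=uw\in C$, we have $x_w\ge y_{ew}\ge\gamma/2$ and $t_w\le t_u$. Define
$$\chi_w=x_u+x_w-1=x_u(1-z_{eu})+x_w(1-z_{ew}).\tag{5}$$
Call $u$ *safe* if $|C|+y(F,u)+h\le k_u$. Otherwise $C\ne\emptyset$. In that case call $u$ *rigid* if $\sum_{e=uw\in C}\chi_w\le\zeta^2|C|$, and *loose* if not.

**Shares.** For rigid $u$, put $A_u(\xi)=\sum_wZ_w\xi_w$. On each light edge, $u$ takes share $y_{eu}A_u(\xi)/A_u(x)$. This is at most 1, because $A_u(\mathbf 1)/A_u(x)\le2/\gamma$.

Call these light edges, and all edges meeting $L$, *variable*. On a variable edge one endpoint, the *helper*, has a share $\psi_e(\xi)$ that is linear with nonnegative coefficients and satisfies $\psi_e(\mathbf 1)\le1$. The other endpoint, the *owner*, lies in $H$ and takes the remainder. All other edges keep the shares $y$.

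The owner of a light edge has value greater than $1-\gamma/2$. An intermediate vertex therefore owns exactly its edges $C$. Vertices that are safe, or that own no edge and have value below 1, need no row. Full-price rows hold after sampling.

**Rows.** For every other owner $v$, summing over the edges it owns, define
$$A_v=\sum_e\psi_e,\qquad \rho_v=\sum_e(1-z_{ev}).$$
Impose the row $A_v(\xi)\ge\rho_v$. It holds at $\xi'$ because $A_v(x)=\sum_e(1-y_{ev})\ge\rho_v$. If $v$ is not rigid, the row implies $\Lambda_v\le\sum_{e\ni v}z_{ev}\le k_v$.

For rigid $u$, (5) gives $\rho_u\le2\zeta^2|C|$. Since $u$ is not safe,
$$|C|+y(F,u)+h>k_u\ge|C|-\rho_u+y(F,u)+h/x_u.$$
Hence $h\le2\rho_u/\gamma$. Together with $A_u(x)\ge\gamma|C|/2$, this gives
$$\Lambda_u=|C|+y(F,u)-\Big(1-\frac h{A_u(x)}\Big)A_u(\xi),\qquad \frac h{A_u(x)}\le\frac{8\zeta^2}{\gamma^2}.\tag{6}$$
So the row implies $\Lambda_u\le|C|-\rho_u+y(F,u)+h\le k_u$ in this case too.

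**Prices.** For an edge $e$ owned by such a vertex $v$, put $z=z_{ev}$, $z'=\psi_e(\mathbf 1)$ and $\pi_e=z+z'-1$. Since $x_v<1$, we have $0<\pi_e\le1$. Use the type (a) price
$$\theta_v=\frac{A_v(\mathbf 1)-A_v(\xi)}{\sum_e\pi_e}.$$
Since $\mathbb E\psi_e(\xi')=2\psi_e(x)=2-(1+t_v)z$,
$$\mathbb E\big[\psi_e(\mathbf 1)-\psi_e(\xi')\big]=t_v\pi_e-(1-z)-(1-t_v)(1-z').\tag{7}$$
Thus $\mathbb E\theta_v\le t_v$. Every vertex therefore has expected charge at most its contribution to $\Phi$. It remains to save a constant fraction of $t_u$ at each intermediate vertex.

A safe vertex saves $t_u$. For a loose vertex, (5) and (7) give $\mathbb E\theta_u\le t_u-\gamma\zeta^2$.

**Rigid vertices.** Put $R_0=|C|+y(F,u)-k_u$. If $R_0\le0$, discard the row by (6). Otherwise let
$$r=|C|+|F|-k_u,\qquad R=|C|+y(F,u)/x_u-k_u.$$
Then $0<r\le R_0+|F|$ and $R\ge R_0+\gamma^2|F|/4$, so $R\ge\gamma^2r/4$.

For $e=uw\in C$, we have $o(e)-1\le\chi_w$ and
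$$o_u-y_{eu}\le x_u-y_{eu}=y_{ew}-(1-x_u)\le z_{ew}\chi_w.$$
Some edge of $C$ has $\chi_w\le\zeta^2$, so $o_u\ge x_u-\zeta^2$. Dividing (★) by $x_u>1/2$ gives
$$\sum_w\min(r,Z_w)\,\frac{\chi_w}{x_u}\ge R-4\zeta^2r.$$
Also, $p_w\ge(1+\gamma/2)x_w\ge(1+\gamma/2)\chi_w/x_u$.

Fix a neighbor $w\in L$ with $\chi_w\le\zeta$, and let $T_w=\sum_{w'\in S\setminus\{w\}}\min(r,Z_{w'})$. For small $\zeta$, its mean satisfies
$$\mu\ge(1+\gamma/2)(R-4\zeta^2r-2\zeta r)\ge(1+\gamma/3)R.$$
If $T_w>(1-\gamma/8)\mu$, then $A_u\ge(1+\gamma/6)R_0$ on the remaining cube. By (6), for small $\zeta$ the row can then be discarded.

Lemma 6 thus supplies a polynomial $\varphi_w$, independent of $\xi'_w$, that is at least 1 whenever the row is kept. It satisfies
$$\mathbb E\varphi_w\le\frac1{1+\gamma^4/256}=:1-\alpha.$$
For neighbors with $\chi_w>\zeta$, set $\varphi_w=1$. These account for at most $\zeta|C|$ edges.

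By (5), $\sum_e\pi_e\ge(1-2\zeta^2/\gamma)|C|$. The price actually paid by $u$ is at most $\sum_wZ_w(1-\xi'_w)\varphi_w/\sum_e\pi_e$. Since $\mathbb E(1-\xi'_w)=t_w\le t_u$, this bound has expectation at most
$$t_u\,\frac{1-\alpha+\zeta}{1-2\zeta^2/\gamma}\le(1-\alpha/2)\,t_u$$
for small $\zeta$. The lemma follows with $c'=\min(\gamma\zeta^2,\alpha/2)$. ∎

This completes the proofs of Theorems 1 and 2.

## 7. Proof of Theorem 3

We follow the long-code reduction of [17] and then sparsify, as in [2]. Up to negligible rational rounding, put
$$\varepsilon=(1+\gamma/2)\frac{\ln\ln d}{\ln d},\qquad \delta=\frac1{\ln d},\qquad p=\frac{1+\varepsilon}f,\qquad \beta=\tfrac12\delta^{1+1/\varepsilon}.$$

**The test distribution.** Define a distribution on $\{0,1\}^f$ as follows. With probability $\varepsilon/(f-1)$, output the all-ones vector. Otherwise output a uniformly random standard basis vector.

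Each coordinate has mean $p$, and their sum has variance $\varepsilon(f-1-\varepsilon)$. For large $d$, the correlation matrix $\Sigma$ therefore has least eigenvalue
$$\lambda=\frac{\varepsilon(f-1-\varepsilon)}{fp(1-p)}=\frac{f\varepsilon}{1+\varepsilon}<1.$$
Let $X_1,\dots,X_f\in\{0,1\}^R$ have independent columns from this distribution. Let $\Gamma_1,\dots,\Gamma_f\in\mathbb R^R$ be centered and jointly Gaussian with $\operatorname{Cov}(\Gamma_i,\Gamma_j)=\Sigma_{ij}I$.

Use the $p$-biased measure on $\{0,1\}^R$. Let $T_\nu$ be the noise operator that resamples each bit with probability $\nu$. The influence of a coordinate on a function is the expected variance of the function in that coordinate. We use two known results.

- **Invariance principle** [20; 11 for Lipschitz test functions]. For all $\nu,\beta'>0$ there is $\tau>0$, independent of $R$, with the following property. Suppose $g:\{0,1\}^R\to[0,1]$ and all influences of $T_\nu g$ are at most $\tau$. Then there is $\tilde g:\mathbb R^R\to[0,1]$ with
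$$|\mathbb E\tilde g-\mathbb Eg|\le\beta',\qquad \Big|\mathbb E\prod_i\tilde g(\Gamma_i)-\mathbb E\prod_iT_\nu g(X_i)\Big|\le\beta'.$$
Here $\tilde g$ is the multilinear expansion of $T_\nu g$ in standardized bits, truncated to $[0,1]$.
- **Gaussian reverse Hölder inequality** [4, Theorem 1(ii)]. If $\Sigma\succeq\lambda I$ with $\lambda>0$, and $\tilde g\ge0$ is measurable, then $\mathbb E\prod_i\tilde g(\Gamma_i)\ge(\mathbb E[\tilde g^{\lambda}])^{f/\lambda}$.

We have $\tilde g^\lambda\ge\tilde g$ and $f/\lambda=1+1/\varepsilon$. Hence, for a suitable $\tau$, every such low-influence $g$ satisfies
$$\mathbb E\prod_iT_\nu g(X_i)\ge(\mathbb Eg)^{1+1/\varepsilon}-\beta/4.\tag{8}$$

**The reduction.** Put $\nu=\delta/(20f\lceil1/\beta\rceil)$, take the corresponding $\tau$, and choose $0<\iota<\min(\nu,\beta\nu\tau^2/16)$.

We use the standard biregular form of the UGC. An instance is a biregular bipartite graph $(A,B)$ with a permutation $\pi_{ab}$ of $[R]$ on each edge. A labeling $\ell$ satisfies $ab$ if $\pi_{ab}(\ell(b))=\ell(a)$. For some constant $R$, it is NP-hard to distinguish value at least $1-\iota$ from value at most $\iota$.

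Take the vertex set $B\times\{0,1\}^R$, with the uniform measure on $B$. Generate a random edge as follows.

1. Choose $a\in A$ uniformly, and choose independent uniform neighbors $b_1,\dots,b_f$.
2. Draw $X_1,\dots,X_f$, and resample each bit independently with probability $\nu$ to obtain $X_1',\dots,X_f'$.
3. Output $\{(b_i,X_i'\circ\pi_{ab_i}):1\le i\le f\}$.

*Completeness.* Suppose $\ell$ has value at least $1-\iota$. The set $\{(b,X):X_{\ell(b)}=1\}$ has measure $p$. It misses the random edge with probability at most $f(\nu+\iota)\le2f\nu$.

*Soundness.* Suppose the value is at most $\iota$. Let $g_b:\{0,1\}^R\to[0,1]$, for $b\in B$, have overall mean at least $\delta$. Put $g_a(X)=\mathbb E_{b\sim a}\,g_b(X\circ\pi_{ab})$. The expected product of the values at the $f$ generated points is $\mathbb E_a\mathbb E\prod_iT_\nu g_a(X_i)$.

Suppose that, for at least a $\beta/4$ fraction of $a$, some coordinate has influence greater than $\tau$ on $T_\nu g_a$. Label $a$ by that coordinate. By convexity of influences, for at least a $\tau/2$ fraction of its neighbors $b$, the matching coordinate has influence at least $\tau/2$ on $T_\nu g_b$.

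The total influence of $T_\nu g_b$ is at most $1/\nu$, so each $b$ has at most $2/(\nu\tau)$ such coordinates. Choosing one at random gives expected value at least $\beta\nu\tau^2/16>\iota$, a contradiction.

Thus (8) applies to all but a $\beta/4$ fraction of $a$. By Jensen's inequality, the expected product is at least $\delta^{1+1/\varepsilon}-\beta/2\ge\beta$.

**Sparsification.** Replace each vertex by a number of copies proportional to its measure, giving $N=O(|B|)$ vertices. When generating an edge, choose copies independently and uniformly. A vertex set now corresponds to $[0,1]$-valued functions $g_b$, so both bounds remain valid.

Draw $\lceil1/\beta\rceil N$ independent edges. Delete all vertices of degree greater than $d$, together with their edges. Since $1/\beta=O(d^{1/(1+\gamma/2)}\ln d)$, at most $f\lceil1/\beta\rceil N/d\le\delta N$ vertices are deleted for large $d$.

In the completeness case, the expected number of missed edges is at most $\delta N/10$. With probability at least $0.9$, there is a vertex cover of size at most $(p+\delta)N$.

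In the soundness case, the probability that some set of at least $\delta N$ vertices contains no drawn edge is at most $2^N(1-\beta)^{N/\beta}\le(2/e)^N$. Outside this event, every vertex cover of the remaining hypergraph has size at least $(1-2\delta)N$.

The gap is
$$\frac{1-2\delta}{p+\delta}\ge f-f\varepsilon-O(\delta)>f-(1+\gamma)f\,\frac{\ln\ln d}{\ln d}$$
for all sufficiently large $d$. ∎

## References

1. H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. *SIAM J. Comput.*, 2017.
2. P. Austrin, S. Khot, M. Safra. Inapproximability of vertex cover and independent set in bounded degree graphs. *Theory of Computing* 7:27–43, 2011.
3. R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
4. W.-K. Chen, N. Dafnis, G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.*, 2015. arXiv:1306.2410.
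5. W. C. Cheung, M. Goemans, S. C.-W. Wong. Improved algorithms for vertex cover with hard capacities on multigraphs and hypergraphs. SODA 2014.
6. J. Chuzhoy, J. Naor. Covering problems with hard capacities. *SIAM J. Comput.*, 2006.
7. R. Dabas, S. Khuller, E. Rivkin. Capacitated partition vertex cover and partition edge cover. APPROX 2026. arXiv:2512.17844.
8. R. Gandhi, E. Halperin, S. Khuller, G. Kortsarz, A. Srinivasan. An improved approximation algorithm for vertex cover with hard capacities. *JCSS* 72:16–33, 2006.
9. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
10. E. Halperin. Improved approximation algorithms for the vertex cover problem in graphs and hypergraphs. *SIAM J. Comput.*, 2002.
11. M. Isaksson, E. Mossel. Maximally stable Gaussian partitions with discrete applications. *Israel J. Math.*, 2012. arXiv:0903.3362.
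12. M.-J. Kao. Iterative partial rounding for vertex cover with hard capacities. SODA 2017. arXiv:1606.08667.
13. M.-J. Kao, J.-Y. Shiau, C.-C. Lin, D. T. Lee. Tight approximation for partial vertex cover with hard capacities. *Theoret. Comput. Sci.* 778:61–72, 2019.
14. G. Karakostas. A better approximation ratio for the vertex cover problem. *ACM Trans. Algorithms*, 2009.
15. D. Karger, R. Motwani, M. Sudan. Approximate graph coloring by semidefinite programming. *J. ACM*, 1998.
16. Karthik C. S., D. Minzer. Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775, 2026.
17. S. Khot, G. Kindler, E. Mossel, R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.*, 2007.
18. S. Khot, O. Regev. Vertex cover might be hard to approximate to within 2 − ε. *JCSS*, 2008.
19. D. Lokshtanov, A. Sahu, S. Saurabh, V. Surianarayanan, J. Xue. Parameterized approximation for capacitated d-hitting set with hard capacities. SODA 2025.
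20. E. Mossel. Gaussian bounds for noise correlation of functions. *Geom. Funct. Anal.*, 2010.
21. OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
22. B. Saha, S. Khuller. Set cover revisited: hypergraph cover with hard capacities. ICALP 2012.
23. L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica*, 1982.
24. S. C.-W. Wong. Tight algorithms for vertex cover with hard capacities on multigraphs and hypergraphs. SODA 2017. arXiv:1606.07861.
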